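\documentclass[12pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{The exact cost of estimating spillovers\\ on a mismeasured network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Network experiments are usually designed and analyzed with link data that contain errors. We determine how much precision these errors cost when there is no model for the outcomes. Each true link is missed with probability $p$, false links are added at random, and bounded outcomes depend arbitrarily on the treatments of true neighbors. For large degrees and samples, the minimax mean squared error for the total treatment effect, over all designs and all estimators, is asymptotic to $\E[(1-p)^{-2M}]/n$, where $M$ is the observed degree. The constant is exact, and it is unchanged if outcomes are known to follow a threshold model. We attain it with a new design and an estimator that is exactly unbiased on every network. With a perfectly measured network, consistent estimation is possible for all degrees $d=o(\sqrt n)$. With any fixed $p>0$ and a bounded expected number of false links per subject, it is possible if and only if $(p+1/(1-p))^d=o(n)$.
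\end{abstract}

\section{Introduction}\label{sec:intro}

A program that reaches one pupil or one farmer often changes the outcomes of that person's contacts \citep{MK,Cai}. The standard tools for such experiments start from a record of who influences whom \citep{Ug,AS}. That record typically comes from a survey, which omits some real links and includes some irrelevant ones.

\citet{Hardy} model these errors by deleting each true link with probability $p$ and adding each absent link with probability $q$. They show that Horvitz--Thompson estimators become biased, and they correct the bias using parametric models for outcomes and degrees. They also note that the response to treated peers could be left unstructured, at some cost in data. This leaves a basic question. Without an outcome model, how precisely can an effect be estimated from a noisy network, and how should the experiment be run?

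We answer this question for the total effect of treating everyone. With $n$ subjects, true degree $d$, and $\lambda=nq$ false links per subject, the best attainable worst-case mean squared error is asymptotic to $V/n$, where
\begin{equation}\label{eq:V}
V=\Big(p+\frac1{1-p}\Big)^{d}\exp\Big\{\lambda\Big(\frac1{(1-p)^2}-1\Big)\Big\}.
\end{equation}
The lower bound covers every estimator and every way of using the measured network to assign treatment. The upper bound comes from an explicit design and an exactly unbiased estimator. Thus any fixed rate of missing links, however small, turns the dependence on the degree from polynomial into exponential, and no design avoids this.

Two lines of research are closest to ours. The first corrects for mismeasured networks under a given assignment mechanism. \citet{LSK} construct consistent estimators for four exposure conditions under Bernoulli assignment. \citet{Zhang} obtains nonparametric identification from two network measures, \citet{LQT} treat linear peer effects with misclassified links, and \citet{WN} give estimators that are unbiased if one of several candidate networks is correct. These papers do not determine the best attainable precision.

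The second line optimizes over designs when the network is known. The conflict graph design of \citet{KPDH} estimates the total effect with variance $O(d^2/n)$ under arbitrary neighborhood interference. \citet{KHS} and \citet{KA} develop minimax bounds over all designs and estimators. Exponential losses are known for designs that ignore the network \citep{KAR,KA}, but ours occurs even when the design sees almost every link. From the conflict graph design we borrow the idea of letting a sparse random set of subjects dictate their neighbors' treatments. The new difficulty is that these subjects can collide through links that nobody observes. We cancel the collisions with alternating weights, a device for undoing random deletion that is familiar from species estimation \citep{GT} and population recovery \citep{PSW}.

Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:risk} states the main theorem. Section~\ref{sec:design} describes the optimal experiment. Section~\ref{sec:app} draws consequences for network surveys, and Section~\ref{sec:disc} discusses limitations. The longer proofs are in the appendices.

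We use the following notation. Subject $i\in\{1,\dots,n\}$ has a set $N_i\not\ni i$ of true influencers, with in-degree $d_i=|N_i|$. Links are directed. The researcher sees a list $A_i$ of length $M_i$. The treatment vector is $t\in\{0,1\}^n$, the number of treated members of $N_i$ is $s_i$, and the observed outcome is $y_i=Y_i(t)$. We write
\[
r=1-p,\qquad \kappa=p+1/r,\qquad \lambda=nq,
\]
so that $V=\kappa^de^{\lambda(r^{-2}-1)}$. The letters $c$ and $C$ denote positive absolute constants.

\section{Measuring spillovers without an outcome model}\label{sec:model}

\subsection{Local network exposure}

The potential outcome $Y_i(t)\in[0,1]$ is an arbitrary function of $t_i$ and $(t_j)_{j\in N_i}$. A special case is the \emph{threshold model} of contagion \citep{Gran}, in which $Y_i(t)=\ind[s_i\ge k_i(t_i)]$ for unknown personal thresholds $k_i(0),k_i(1)\in\{0,\dots,d_i+1\}$.

A \emph{population} is a distribution under which the pairs $(N_i,Y_i)$ are independent across $i$. They need not be identically distributed. This covers the design-based setting, where the network and potential outcomes are nonrandom; we call such populations \emph{fixed}. It also covers random networks with a given in-degree distribution. The target is
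\[
\tau=\frac1n\sum_{i=1}^n\E\big[Y_i(1,\dots,1)-Y_i(0,\dots,0)\big].
\]
For $d\ge1$ and an integer $\Delta\ge d$, let $\cP(d,\Delta)$ be the set of populations such that, for all $i$ and $j$,
\begin{equation}\label{eq:class}
\E\,\kappa^{d_i}\le\kappa^d,\qquad d_i\le\Delta,\qquad \sum_{k}\max_D\Pr(j\in N_k\mid d_k=D)\le\Delta .
\end{equation}
For a fixed population and $p>0$, this says that in-degrees are at most $d$ and out-degrees are at most $\Delta$. The cap $\Delta$ rules out hubs and does not enter \eqref{eq:V}.

\subsection{Mismeasurement and risk}

Given the network and potential outcomes, each $j\in N_i$ appears in $A_i$ with probability $r>0$. Each other $j\ne i$ appears with probability $q\le r$. All these events are independent, as in \citet{Hardy}. For a subject of degree $d$,
\[
\E\,r^{-2M_i}=\kappa^d\{1+q(r^{-2}-1)\}^{n-1-d},
\]
and $V$ is the large-$n$ form of this expression.

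A \emph{strategy} has two parts. A design draws $t$ from a distribution that may depend on all the lists. An estimator $\hat\tau$ then uses the lists, the design's random draws and the outcomes. Both may depend on $p,q,d$ and $\Delta$. The minimax risk is
\[
R=\inf_{\text{strategies}}\ \sup_{\cP(d,\Delta)}\E(\hat\tau-\tau)^2 .
\]

\section{Characterizing the minimax risk under mismeasurement}\label{sec:risk}

\begin{theorem}\label{thm:main}
For each $p\in(0,1)$ there is a constant $K=K(p)$ with the following property. Let $n,\lambda,\Delta$ and the integer $d$ vary so that
\[
d\to\infty,\qquad \max(d,K\lambda)\le\Delta=e^{o(d)},\qquad \frac{n}{\Delta^6e^{K\lambda}V}\to\infty .
\]
Then
\[
R=(1+o(1))\,\frac Vn .
\]
The same formula holds if the supremum is restricted to threshold outcomes. If $d\ge K\lambda$ and $\Delta\ge6d+4\log_2n$, both statements also hold with the supremum restricted to fixed populations.
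\end{theorem}

\begin{proof}See Appendix~\ref{app:finish}.\end{proof}

For small $p$, each true link and each false link multiplies the required sample size by about $e^{2p}$. Knowing that outcomes are binary, monotone in peers' treatments and indifferent to which peers are treated does not even improve the constant.

The formula is not driven by one unfavorable degree distribution. It is the efficiency bound near each of them. Call a population \emph{uniform} if subjects are identically distributed and $N_i$ is uniformly distributed given $d_i$.

\begin{prop}\label{prop:local}
Fix $p\in(0,1)$. Let $\nu$ be a distribution on $\{0,\dots,m\}$, and define $d$ by $\kappa^d=\sum_D\nu(D)\kappa^D$. Let these vary with $n$ so that
\[
d\to\infty,\qquad \max(m,K\lambda)\le\Delta=e^{o(d)},\qquad \frac{n}{\Delta^6\kappa^{2(m-d)}e^{K\lambda}V}\to\infty .
\]
Fix $\varepsilon_0>0$. Over the uniform threshold populations in $\cP(d,\Delta)$ whose in-degree distribution is within $\varepsilon_0$ of $\nu$ in total variation, the minimax risk is $(1+o(1))V/n$.
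\end{prop}

\begin{proof}See Appendices~\ref{app:sharp} and~\ref{app:finish}.\end{proof}

In a uniform population, the design can affect a subject's unlisted influencers only through the overall fraction treated. For each value of this fraction, we construct a change in the outcome functions that moves $\tau$ as far as possible relative to its effect on the data. A simpler version of the construction gives bounds in finite samples.

\begin{prop}\label{prop:finite}
Let $0<p<1$, let $d$ be an integer, and let $q\le r$ be arbitrary.
\begin{enumerate}
\item[(a)] If $n\ge2d^4$, then $R\ge c\min(\kappa^d/n,\ r^2)$.
\item[(b)] If $n\ge4(d+1)$, the minimax risk over threshold outcomes is at least $\frac18-\frac n4(1-p/3)^d$.
\end{enumerate}
\end{prop}

\begin{proof}See Appendix~\ref{app:finite}.\end{proof}

One may instead want the pure spillover effect, in which a subject stays untreated while everyone else is treated. Under the conditions of Theorem~\ref{thm:main}, its minimax risk lies between $(1/4-o(1))V/n$ and $(1+o(1))V/n$ (Appendix~\ref{app:finish}).

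\section{An optimal experiment for network spillovers}\label{sec:design}

\subsection{Design}

The design has one tuning parameter, $\gamma>0$. Given the lists, all draws below are independent.
\begin{enumerate}
\item Each subject $i$ draws two fair signs $\sigma_i,W_i\in\{-1,1\}$.
\item Subject $i$ \emph{claims} each member of $A_i$ with probability $r$, and also claims herself. Let $B_i$ be the set she claims.
\item Subject $i$ becomes \emph{focal}, written $\xi_i=1$, with probability $\pi_i$, where $\pi_i/(1-\pi_i)=\gamma r^{-M_i}$. Otherwise $\xi_i=0$.
\item Set $X_j=\sigma_i$, where $i$ is the focal subject of smallest index who claims $j$. If there is none, set $X_j=W_j$. Treat $j$ if $X_j=1$.
\end{enumerate}
Step 2 deliberately discards listed links at the rate at which the survey loses true ones. The discarded links show what the unlisted links do. Step 3 concentrates the experiment on subjects with unusually long lists.

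\subsection{Identification}

For a set $T$ of subjects, define
\[
w_i(T)=\ind[B_i\cap T=\emptyset]\,(-1)^{|A_i\cap T|}\prod_{j\in A_i\setminus T}\sigma_iX_j .
\]
Let $h_i=\xi_ir^{-M_i}/\pi_i$ and $u_k=(\xi_k-\pi_k)/(1-\pi_k)$. For a set $J\not\ni i$, put
\[
B_J=\bigcup_{k\in J}B_k,\qquad c_{iJ}=\prod_{k\in J}u_k\prod_{k\notin J\cup\{i\}}(1-u_k).
\]
The estimator is
\begin{equation}\label{eq:est}
\hat\tau=\frac1n\sum_iZ_i,\qquad Z_i=h_i\,\sigma_i\,(2y_i-1)\sum_{J\not\ni i}c_{iJ}\,w_i(B_J).
\end{equation}
On average, the signs in $w_i(T)$ remove every case in which a true influencer of $i$, listed or not, belongs to $T$. They also remove every case in which a true influencer has the wrong treatment. The coefficients $c_{iJ}$ compensate for the first removal, whose probability is unknown.\footnote{Only subjects $k$ whose claims meet $A_i\cup\{i\}$ affect the sum. It can be evaluated by adding them one at a time and tracking $B_J\cap(A_i\cup\{i\})$.}

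\begin{prop}\label{prop:unbiased}
For every population, every $p\in[0,1)$, every $q$ and every $\gamma>0$, we have $\E\hat\tau=\tau$.
\end{prop}

\begin{proof}See Appendix~\ref{app:unbiased}.\end{proof}

Unbiasedness requires no degree bound and no knowledge of $q$.

\subsection{Estimation error}

Let $V_1=(1+p)^de^{\lambda p/r}$. Direct calculation gives
\begin{equation}\label{eq:gap}
\frac{V_1^2}{V}=\Big(1-\frac{p^3}{1+pr}\Big)^de^{-\lambda p^2/r^2}.
\end{equation}

\begin{prop}\label{prop:var}
Suppose $p\in[0,1)$ and $\Delta\ge\lambda/r^2$. Take $\gamma=\delta/(\Delta^2V_1)$ with $0<\delta\le1$. For every $n$ and every population in $\cP(d,\Delta)$,
\[
n\Var(\hat\tau)\le(1+C\sqrt\delta)\Big(V+\frac{\Delta^2V_1^2}{\delta}\Big).
\]
\end{prop}

\begin{proof}See Appendix~\ref{app:var}.\end{proof}

Taking $\delta=1$ gives $R\le C\Delta^2V/n$. At $p=0$ this is the worst-case rate of the conflict graph design. Now fix $p>0$, and let $d\to\infty$ with $\Delta=e^{o(d)}$. By \eqref{eq:gap}, the choice $\delta=1/d$ gives
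\begin{equation}\label{eq:upper}
R\le(1+o(1))V/n .
\end{equation}
Collisions between focal subjects then have no first-order cost.

The rate $p$ need not be known exactly. Under the conditions of Theorem~\ref{thm:main}, the strategy still has risk at most $(1+o(1))V/n$ if the value it uses is off by $O(n^{-1/2})$ (Appendix~\ref{app:p}). Error rates can be estimated from validation data or from repeated surveys \citep{CKY}.

\section{How accurately must a network be measured?}\label{sec:app}

\begin{cor}\label{cor}
Let $n\to\infty$, and let $d\to\infty$ through integers.
\begin{enumerate}
\item[(a)] Suppose $p\in(0,1)$ is fixed, $\lambda$ is bounded and $\Delta=e^{o(d)}$. Then $R\to0$ if and only if $\kappa^d/n\to0$.
\item[(b)] Suppose $p\to0$, $\lambda=o(d)$ and $\Delta=n^{o(1)}$. Then $R\to0$ if $\limsup pd/\log n<1/2$, and $\liminf R>0$ if $\liminf pd/\log n>1/2$.
\end{enumerate}
Both parts hold for fixed populations if $\Delta\ge6d+4\log_2n$.
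\end{cor}

\begin{proof}
For (a), use \eqref{eq:upper}, and apply Proposition~\ref{prop:finite}(a) with $\min(d,\lfloor n^{1/4}/2\rfloor)$ in place of $d$. For (b), both $\log V$ and $d\log\kappa$ equal $(2+o(1))pd$. Combine $R\le C\Delta^2V/n$ with Proposition~\ref{prop:finite}(a). The last statement follows from \eqref{eq:fixed}.
\end{proof}

Part (b) says that the number of links missed per subject matters more than the percentage. A survey can lose up to about $\frac12\log n$ of them.

As a rough illustration, consider the insurance experiment of \citet{Cai}, with about 5{,}000 households and about five contacts each. \citet{Hardy} estimate $p=0.185$ for the reported network and $p=0.872$ for the network of reciprocated links. With $d=5$, the factor $\kappa^d$ is about $5.6$ in the first case and about $49{,}000$ in the second. The second figure exceeds the sample size, which suggests that estimates based on reciprocated links must lean heavily on modeling assumptions.

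\section{Discussion}\label{sec:disc}

In the error model of \citet{Hardy}, total and spillover effects can be estimated without parametric assumptions. The price is one moment of the observed degree distribution.

The results have limits. They rely on independent link errors, and the upper bound needs information about $p$. The exact constant is a large-degree limit, which by \eqref{eq:gap} our strategy may approach slowly when $p$ is small. The lower bounds are worst-case statements, so isolated villages or a known exposure mapping can make estimation much easier. Finally, when $\lambda$ is proportional to $d$, we determine the risk in large samples, but we locate the sample size needed for consistency only between $\kappa^d$ and $V$.

\appendix

\section{Proofs of the upper bounds}

Let $O_k=(N_k,Y_k,A_k,B_k,\sigma_k,\xi_k)$. The variables $O_1,\dots,O_n,W_1,\dots,W_n$ are independent.

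\subsection{Proof of Proposition~\ref{prop:unbiased}}\label{app:unbiased}

Fix $i$ and $J$. Write $\sigma=\sigma_i$, $T=B_J$ and $Z_{iJ}=h_i\sigma(2y_i-1)w_i(T)$. Let $Y_i^\sigma$ be $Y_i(1,\dots,1)$ if $\sigma=1$ and $Y_i(0,\dots,0)$ otherwise. Condition on $(O_k)_{k\ne i}$, $N_i$, $Y_i$, $\sigma$ and $W$, and suppose $c_{iJ}\ne0$. A focal subject has $u_k=1$, so $J$ contains every focal $k\neq i$. Hence no focal subject other than $i$ claims anyone outside $T$.

Integrating out $\xi_i$ removes the factor $\xi_i/\pi_i$ and makes $i$ focal. If $i\in T$, then $Z_{iJ}=0$. Otherwise $X_i=\sigma$. Put $\rho_j=r$ for $j\in N_i$ and $\rho_j=q$ for the other $j\neq i$. The subjects $j\ne i$ fall independently into three states relative to $i$, and $r^{-M_i}w_i(T)$ is the product of their factors:
\[
\begin{array}{l|ccc}
&\text{unlisted}&\text{listed, not claimed}&\text{claimed}\\\hline
\text{probability}&1-\rho_j&\rho_jp&\rho_jr\\
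\text{factor if }j\in T&1&-1/r&0\\
\text{factor if }j\notin T&1&\sigma W_j/r&1/r
\end{array}
\]
If $j\in T$, then $X_j$ is the same in the first two states, and their total weight is $1-\rho_j/r$. This is zero when $j\in N_i$.

If $j\notin T$, the first two states give $X_j=W_j$ and the third gives $X_j=\sigma$. The total weight is $1+\rho_jp\sigma W_j/r$. When $j\in N_i$, the first two states together have weight $p(1+\sigma W_j)$, which vanishes unless $W_j=\sigma$. So all the weight of a true influencer lies on $X_j=\sigma$.

The conditional mean of $Z_{iJ}$ on $\{c_{iJ}\neq0\}$ is therefore
\[
\phi(T)=\ind[T\cap(N_i\cup\{i\})=\emptyset]\ \sigma(2Y_i^\sigma-1)\,(1-q/r)^{|T|}\prod_{j\notin T\cup\{i\}}(1+\rho_jp\sigma W_j/r).
\]
This expression does not involve the $\xi_k$. Given all other draws, the $u_k$ are independent with mean zero, so $c_{iJ}$ has conditional mean $\ind[J=\emptyset]$. Thus $\E Z_i=\sum_J\E[c_{iJ}\phi(B_J)]=\E\phi(\emptyset)$. Averaging over $W$ and then over $\sigma$ gives $\E[Y_i^{1}-Y_i^{-1}]$. \qed

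\subsection{Proof of Proposition~\ref{prop:var}}\label{app:var}

We use the Efron--Stein inequality \citep[Theorem 3.1]{BLM}: if $Z$ is a square-integrable function of independent variables and $Z^{(k)}$ does not depend on the $k$th of them, then $\Var Z\le\sum_k\E(Z-Z^{(k)})^2$.

\emph{Step 1: moments.} Let $H_i=\{i\}\cup N_i\cup A_i$, $e_i=\exp(16\delta|H_i|/\Delta)$ and $V_2=V$. For $a\in\{1,2\}$ and every $j$,
\begin{align}
\E[r^{-aM_i}e_i]&\le(1+C\delta)V_a, & \sum_i\E\big[r^{-aM_i}e_i\ind[j\in H_i]\big]&\le C\Delta V_a,\label{eq:m1}\\
\E[r^{-M_i}|H_i|^a]&\le C\Delta^aV_1, & \sum_i\E\big[r^{-M_i}\ind[j\in H_i]\big]&\le3\Delta V_1.\label{eq:m2}
\end{align}
To see this, split $M_i=M_i'+F_i$ into true and false links. These counts are independent given $N_i$, and $|H_i|\le1+\Delta+F_i$. We have $\E[r^{-aM_i'}\mid N_i]=(p+r^{1-a})^{d_i}$. Its mean is at most $(p+r^{1-a})^d$, by \eqref{eq:class} and Jensen's inequality.

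For $z\ge1$ we have $\E[z^{F_i}\mid N_i]\le e^{\lambda(z-1)}$. Inserting $F_i$, $F_i(F_i-1)$, or the indicator that $j$ is falsely listed multiplies this bound by $\lambda z$, $(\lambda z)^2$ or $qz$, respectively. Take $z=r^{-a}e^{16\delta/\Delta}$ for \eqref{eq:m1} and $z=1/r$ for \eqref{eq:m2}, and use $\lambda/r^2\le\Delta$. In the two sums, treat separately the cases $j=i$, $j\in N_i$ and $j\in A_i\setminus N_i$. The last condition in \eqref{eq:class} controls the second case.

\emph{Step 2: one subject.} Let $o_k=\gamma r^{-M_k}$ and $g_k=|u_k|+|1-u_k|$. A focal subject has $u_k=g_k=1$. Any other has $u_k=-o_k$ and $g_k=1+2o_k$. Averaging over $\xi_k$ alone gives
\[
\E_\xi u_k^2=o_k,\qquad \E_\xi g_k^2=1+4o_k,\qquad \E_\xi h_k=r^{-M_k},\qquad \E_\xi h_k^2=r^{-2M_k}+r^{-M_k}/\gamma .
\]
Let $I_{ik}=\ind[B_k\cap H_i\ne\emptyset]$ and $\Gamma_i=\prod_{k\ne i}g_k^{I_{ik}}$. If $I_{ik}=0$, then $w_i(B_J)$ does not depend on whether $k\in J$, and the coefficients $u_k$ and $1-u_k$ add to one. Hence $|Z_i|\le h_i\Gamma_i$.

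Given $O_i$, the factors of $\Gamma_i$ are independent and at least one. By \eqref{eq:m2},
\begin{equation}\label{eq:Gamma}
\E[\Gamma_i^2\mid O_i]\le\exp\Big(4\sum_{k\neq i}\E[o_kI_{ik}\mid O_i]\Big)\le\exp(12\gamma\Delta V_1|H_i|)\le e_i .
\end{equation}
The same bound holds for any subproduct, conditionally also on the $O_k$ of the omitted indices. With $\Omega=V+V_1/\gamma=V+\Delta^2V_1^2/\delta$, we conclude from \eqref{eq:m1} that
\begin{equation}\label{eq:one}
\E Z_i^2\le(1+C\delta)\Omega,\qquad \E|Z_i|\le CV_1 .
\end{equation}

\emph{Step 3: the effect of one subject on the others.} For $i\ne k$, let $Z_i^{(k)}$ be the value of $Z_i$ when $\xi_k$ is replaced by zero in the assignment and $u_k$ is replaced by zero in \eqref{eq:est}. It does not depend on $O_k$. Let $\Gamma_{ik}$ be $\Gamma_i$ without its $k$th factor. Then
\[
|Z_i-Z_i^{(k)}|\le2|u_k|\,I_{ik}h_i\Gamma_{ik}.
\]
Indeed, the difference is zero if $I_{ik}=0$. If $k$ is focal, both terms are at most $h_i\Gamma_{ik}$ in absolute value. If $k$ is not focal, the assignment is unchanged, and $Z_i$ is affine in $u_k$ with slope at most $2h_i\Gamma_{ik}$ in absolute value.

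Expand the square of $\sum_{i\neq k}I_{ik}h_i\Gamma_{ik}$. A cross term with indices $i\ne l$ vanishes unless both subjects are focal, and then $g_i=g_l=1$. In that case, \eqref{eq:Gamma} and the Cauchy--Schwarz inequality give $\E[\Gamma_{ik}\Gamma_{lk}\mid O_i,O_l,O_k]\le e_ie_l$. Therefore
\begin{align*}
\E\Big[\Big(\sum_{i\neq k}I_{ik}h_i\Gamma_{ik}\Big)^2\Bigm|O_k\Big]
&\le\sum_{i\neq k}\E[I_{ik}h_i^2e_i\mid O_k]+\Big(\sum_{i\neq k}\E[I_{ik}h_ie_i\mid O_k]\Big)^2\\
&\le C|H_k|\Delta\Omega+C|H_k|^2\Delta^2V_1^2,
\end{align*}
by \eqref{eq:m1}. Also $\E[u_k^2|H_k|^a]\le C\delta\Delta^{a-2}$ by \eqref{eq:m2}. It follows that
\begin{equation}\label{eq:others}
\E\Big(\sum_{i\ne k}(Z_i-Z_i^{(k)})\Big)^2\le C\delta\Omega .
\end{equation}

\emph{Step 4: conclusion.} Let $Z=\sum_iZ_i$. Apply Efron--Stein conditionally on $W$, with $Z^{(k)}=\sum_{i\ne k}Z_i^{(k)}$. By \eqref{eq:one}, \eqref{eq:others} and the triangle inequality in $L^2$,
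\[
\E\Var(Z\mid W)\le n(1+C\sqrt\delta)\Omega .
\]
Changing $W_j$ changes $Z_i$ by at most $2h_i\Gamma_i\ind[j\in H_i]$, a bound that does not involve $W$. So it changes $\E[Z\mid W]$ by at most $C\Delta V_1$. A second use of Efron--Stein gives $\Var\,\E[Z\mid W]\le Cn\Delta^2V_1^2\le Cn\delta\Omega$. Adding the two bounds completes the proof. \qed

\subsection{An approximate value of $p$}\label{app:p}

Assume the conditions of Theorem~\ref{thm:main}. Suppose the strategy uses $p$ while the true rate is $p'=p+O(n^{-1/2})$. Given $N_i$, the likelihood ratio of one list under the two rates is uniformly $1+O(\Delta/\sqrt n)$. The variance proof uses the law of the lists only through independence and \eqref{eq:m1}--\eqref{eq:m2}. These bounds change by a factor $1+o(1)$, which the slack in \eqref{eq:Gamma} absorbs.

The calculation of $\E Z_i$ in Appendix~\ref{app:unbiased} uses the law of $A_i$ but not that of the other lists. Changing the law of $A_i$ alone, and using \eqref{eq:one}, bounds the bias by $O(\Delta V_1/\sqrt n)$. Its square is $o(V/n)$ by \eqref{eq:gap}. \qed

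\section{Proofs of the lower bounds}

\subsection{An information inequality for all designs}

We use families of uniform populations of the following form. Each subject draws a type from a finite set, and the type determines her degree $D\le L$, where $L\ge1$. She also draws an independent uniform variable $U_i$ on $[0,1]$, and
\[
Y_i(t)=\ind[U_i\le\mu_\beta(\text{type},t_i,s_i)].
\]
The function $\mu_\beta$ is affine in a vector $\beta$ with coordinates in $[-\frac12,\frac12]$, and $|\mu_\beta-\frac12|\le\varepsilon\le\frac14$. The law of the types does not depend on $\beta$. Under the prior, the coordinates of $\beta$ are independent with density $2\cos^2(\pi x)$.

For a direction $v$ in the parameter space, put $f=2\partial_v\mu_\beta$. For own treatment $e\in\{0,1\}$, define the polynomial
\[
\Phi_e(a,b)=\E_{\rm type}\sum_{s=0}^D\binom Ds f(\text{type},e,s)\,a^sb^{D-s}.
\]
Then
\begin{equation}\label{eq:target}
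\partial_v\tau=\tfrac12\{\Phi_1(1,0)-\Phi_0(0,1)\}.
\end{equation}
Let $\bar P$ be the law of $\mathrm{Bin}(D,r)+\mathrm{Poisson}(\lambda)$ for a random type. For $\theta\in[0,1]$, define $f^\circ$ on the support of $\bar P$ by
\begin{equation}\label{eq:gf}
\Phi_e\big(ra+p\theta,\ rb+p(1-\theta)\big)\exp\{\lambda(a+b-1)\}=\sum_{M,S}\bar P(M)\binom MSf^\circ(e,M,S)\,a^Sb^{M-S}.
\end{equation}

\begin{lemma}\label{lem}
Let $\lambda\le L$ and $n\ge2L^2$. Suppose that for every $\theta\in[0,1]$ there is a direction $v$ with
\[
\partial_v\tau=1,\qquad \|v\|_2^2\le\Lambda,\qquad \max f^2\le\Lambda,\qquad |f^\circ(e,M,S)|\le\eta(M),
\]
where $\Lambda$ and $\eta$ do not depend on $\theta$. Then the Bayes risk of every strategy is at least
\[
\Big\{\Big(1+C\varepsilon+\frac{CL^2}n\Big)\,n\sum_M\bar P(M)\eta(M)^2+C\Lambda\Big(1+\frac{L^4}{\varepsilon n}\Big)\Big\}^{-1}.
\]
\end{lemma}

\begin{proof}
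Condition on the lists, the design's draws and $t$. These are independent of $\beta$, so we may use the direction $v$ belonging to the realized treated fraction $\theta$. The outcomes are conditionally independent Bernoulli variables with means within $\varepsilon$ of $\frac12$. The $i$th mean has derivative $\bar f_i/2$, where $\bar f_i$ is the conditional mean of $f(\text{type},t_i,s_i)$.

We now apply the van Trees argument \citep{GL}. The prior vanishes on the boundary, so integration by parts gives
\[
\E[(\hat\tau-\tau)\,\partial_v\log(\text{prior}\times\text{likelihood})]=\partial_v\tau=1 .
\]
The Cauchy--Schwarz inequality, followed by Jensen's inequality over the conditioning, bounds the Bayes risk below by
\begin{equation}\label{eq:vt}
\Big\{(1-4\varepsilon^2)^{-1}\sum_i\E\bar f_i^2+4\pi^2\Lambda\Big\}^{-1}.
\end{equation}

It remains to compare $\bar f_i$ with $f^\circ$. Given a list of length $M$, the type and the number $F$ of false links have joint probabilities proportional to
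\[
\Pr(\text{type})\,\mathrm{Bin}(M-F;D,r)\,\mathrm{Bin}(F;n-1-D,q).
\]
Given these, the listed influencers form a uniform subset of the list. The missed influencers form an independent uniform subset of the other unlisted subjects.

Make two replacements. Give $F$ Poisson$(\lambda)$ weights, and draw the missed influencers independently from all $n$ subjects. The conditional mean of $f$ then becomes $f^\circ(t_i,M,S)$, where $S$ is the number of treated people on the list. To verify this, treat listed people independently with probability $w$, and put $a=zw$ and $b=z(1-w)$. Both sides of \eqref{eq:gf} then equal the mean of $fz^M$, computed by conditioning on the type and on $(M,S)$ respectively.

Each replacement costs at most $C(L+M)^2/n$ in total variation. For the second, this bounds the chance of drawing a repeated person, a listed person or $i$ herself. For the first, there is nothing to prove if $q=0$ or $L+M>n/2$. Otherwise use
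\[
\frac{\mathrm{Bin}(F;n-1-D,q)}{\mathrm{Poisson}(F;\lambda)}=e^\lambda(1-q)^{n-1-D-F}\prod_{l=1}^F\Big(1-\frac{D+l}n\Big),
\]
whose logarithm is $O((L+M)^2/n)$. Hence
\[
|\bar f_i|\le\eta(M_i)+C\sqrt\Lambda\,(L+M_i)^2/n .
\]
For every $F$, the displayed ratio is at most $\exp\{q(1+D+F)-F^2/(2n)\}\le e^{CL^2/n}$. So the law of $M_i$ is at most $e^{CL^2/n}\bar P$. Finally, $\E(L+M_i)^4\le CL^4$. Substitute these bounds in \eqref{eq:vt}, using $(x+y)^2\le(1+\varepsilon)x^2+(1+1/\varepsilon)y^2$.
\end{proof}

\subsection{The lower bound in Proposition~\ref{prop:local}}\label{app:sharp}

Put $L=\Delta$, and fix $0<\varepsilon\le\min(1/4,\varepsilon_0/2)$.

\emph{The family.} With probability $1-2\varepsilon$, a subject has degree drawn from $\nu$ and $\mu=\frac12$. For each $D=0,\dots,L$, with probability $\omega_D=\varepsilon\kappa^{-(D-d)_+}/(L+1)$, she has degree $D$ and
\[
\mu_\beta(D,e,s)=\frac12+\frac{\varepsilon\,(s+\beta_{D,e,s})}{L+1}.
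\]
With the remaining probability she has degree zero and $\mu=\frac12$. Since $\mu_\beta$ is nondecreasing in $s$, these are threshold outcomes. The degree distribution is within $2\varepsilon$ of $\nu$. Once $\kappa^d\ge2$, we have $\E\kappa^{d_i}\le(1-\varepsilon)\kappa^d+2\varepsilon\le\kappa^d$. Also $\Pr(j\in N_i\mid d_i)\le L/(n-1)$, so \eqref{eq:class} holds. Every pair $(\Phi_0,\Phi_1)$ of polynomials of total degree at most $L$ corresponds to a direction $v$.

\emph{The direction.} Let $\hat\nu(x)=\sum_D\nu(D)x^D$. Let $P$ be the law of $M=M'+F$, where $D\sim\nu$, $M'\sim\mathrm{Bin}(D,r)$, and $F$ is an independent Poisson$(\lambda)$ variable. Expectations in the rest of this subsection refer to these variables. Then $\bar P\ge(1-2\varepsilon)P$ and $\E r^{-2M}=V$. Define
\[
\ell(a,b)=\lambda\Big(\frac{a-b}r-a-b\Big),\qquad Q_\infty(a,b)=\hat\nu(p+a-b)\,e^{\ell(a,b)},
\]
so that
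\begin{equation}\label{eq:Q}
Q_\infty(a,b)\,e^{\lambda(a+b-1)}=\sum_MP(M)\,r^{-M}(a-b)^M .
\end{equation}
Let $Q$ consist of the terms of $Q_\infty$ of total degree at most $L$. Given $\theta$, choose
\[
\Phi_1(a,b)=Q\Big(\frac{a-p\theta}r,\frac{b-p(1-\theta)}r\Big),\qquad
\Phi_0(a,b)=-Q\Big(\frac{b-p(1-\theta)}r,\frac{a-p\theta}r\Big).
\]
Say that one power series is \emph{dominated} by another if each of its coefficients is at most the corresponding coefficient of the other in absolute value. With $z=a+b$, the series $Q_\infty$ is dominated by $\hat\nu(p+z)e^{2\lambda z/r}$. Hence
\begin{equation}\label{eq:tail}
Q_\infty-Q\quad\text{is dominated by}\quad 2^{-L}\hat\nu(p+2z)\,e^{4\lambda z/r}.
\end{equation}
All $o(\cdot)$ terms below are uniform in $\theta$.

\emph{Effect on the data.} The left side of \eqref{eq:gf} is $Q(a,b)e^{\lambda(z-1)}$ or $-Q(b,a)e^{\lambda(z-1)}$. By \eqref{eq:Q} and \eqref{eq:tail},
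\[
\bar P(M)|f^\circ|\le P(M)\{r^{-M}+\psi(M)\},\qquad \psi(M)=2^{-L}\,\E\big[(2/r)^{M'}(5/r)^F\mid M\big].
\]
Jensen's inequality and $D\le L$ give
\[
\E\psi^2\le4^{-L}\hat\nu(p+4/r)\,e^{25\lambda/r^2}\le\Big(\frac{p/4+1/r}{p+1/r}\Big)^Le^{25\lambda/r^2}\kappa^d .
\]
This is $o(V)$ if $K(p)$ is large enough, because $\lambda\le L/K$ and $L\to\infty$.

\emph{Effect on the target.} Put $\zeta=p(1-2\theta)$ and $z_\pm=(1\pm\zeta)/r\in[1,2/r]$. The numbers $\Phi_1(1,0)$ and $-\Phi_0(0,1)$ are values of $Q$ at points satisfying $a+b=1$ and $a-b=|a|+|b|=z_\pm$, respectively. By \eqref{eq:Q}, the values of $Q_\infty$ at these points are
\[
V_\pm=\E\big[r^{-2M}(1\pm\zeta)^M\big]\ge\hat\nu(p+z_\pm).
\]
By \eqref{eq:tail}, the truncation errors are at most
\[
\Big(\frac{p/2+z_\pm}{p+z_\pm}\Big)^Le^{8\lambda/r^2}V_\pm=o(V_\pm),
\]
again for $K(p)$ large. So \eqref{eq:target} gives $\partial_v\tau=(1+o(1))\bar V$, where $\bar V=(V_++V_-)/2$. Convexity of $x\mapsto x^M$ yields $\bar V\ge V$. This is why no treated fraction does better than one half.

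\emph{Size of the direction.} Write $\hat\nu(p+x)=\sum_{k\le m}\alpha_kx^k$ with $\alpha_k\ge0$. Then
\[
Q=\sum_{k+j\le L}\alpha_k(a-b)^k\ell^j/j! .
\]
After either substitution above, $a-b$ is dominated by $(z+|\zeta|)/r$, and $\ell$ is dominated by $2\lambda(z+1)/r^2$. The $(k,j)$ term has degree at most $m+j$. Bound each coefficient of its dominating polynomial in $z$ by that polynomial's value at $z=1$. Summing over $k$ and $j$ gives
\[
\kappa^{(D-d)_+}\omega_D|f(D,e,s)|\le\kappa^{m-d}\,\hat\nu\Big(p+\frac{1+|\zeta|}r\Big)e^{4\kappa\lambda/r^2}\le2\bar V\kappa^{m-d}e^{4\kappa\lambda/r^2}.
\]
The left side equals $\varepsilon|f|/(L+1)$. The vector $v$ has at most $2(L+1)^2$ coordinates, each equal to $(L+1)f/(2\varepsilon)$.

\emph{Conclusion.} Divide $v$ by $\partial_v\tau$. Lemma~\ref{lem} then applies with
\[
\Lambda=C\varepsilon^{-4}L^6\kappa^{2(m-d)}e^{8\kappa\lambda/r^2},\qquad
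\eta(M)=\frac{1+o(1)}V\cdot\frac{P(M)}{\bar P(M)}\{r^{-M}+\psi(M)\}.
\]
Here $\sum\bar P\eta^2\le(1+o(1))/\{(1-2\varepsilon)V\}$. Taking $K\ge8\kappa/r^2$ makes $\Lambda=o(n/V)$, and also $L^4/n\to0$. Every strategy therefore has Bayes risk at least $(1-C\varepsilon-o(1))V/n$. Since $\varepsilon$ can be arbitrarily small, the lower bound follows. \qed

\subsection{Proof of Proposition~\ref{prop:finite}}\label{app:finite}

We may take $q=0$. Indeed, a researcher with error rates $(p,0)$ can simulate the rates $(p,q)$. She keeps each listed link with probability $\{1-p/(1-q)\}/r$, and then adds every possible link with probability $q$.

\emph{Part (a).} Let $k=\lceil1/r\rceil$. With probability $\frac12$, a subject has degree $d$ and $\mu=\frac12$. Otherwise she joins one of $k$ equally likely groups. In group $j$, her degree $D$ is $\mathrm{Bin}(d,1/(1+jpr))$, and
\[
\mu_\beta=\tfrac12+\tfrac12\beta_{j1}(-1)^{D-s}\ \text{ if treated},\qquad \mu_\beta=\tfrac12+\tfrac12\beta_{j0}(-1)^s\ \text{ if not}.
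\]
Thus $\tau=\sum_j(\beta_{j1}-\beta_{j0})/(4k)$. By the symmetry between treatment and control, suppose $\theta\le\frac12$. Then $\zeta=p(1-2\theta)\in[0,p]$, so some $j\in\{1,\dots,k\}$ has $|jpr-\zeta|\le pr$.

Let $v$ be $4k$ times the coordinate vector of $\beta_{j1}$. Then $\partial_v\tau=1$ and $\Phi_0=0$. For $e=1$, the left side of \eqref{eq:gf} is
\[
2\Big(\frac{jpr-\zeta+r(a-b)}{1+jpr}\Big)^d .
\]
With $P=\mathrm{Bin}(d,r)$, it follows that
\[
\bar P(M)|f^\circ|\le2\binom dM\frac{r^M(pr)^{d-M}}{(1+pr)^d}=2\kappa^{-d}r^{-M}P(M).
\]
Since $\bar P\ge P/2$, we may choose $\eta$ with $\sum\bar P\eta^2\le8\kappa^{-d}$. Lemma~\ref{lem}, with $L=d$, $\varepsilon=\frac14$ and $\Lambda=16k^2$, bounds the Bayes risk below by $c/(n\kappa^{-d}+r^{-2})$.

\emph{Part (b).} Give each subject $d$ uniformly chosen influencers. Suppose first that the design treats at least half the subjects with probability at least $\frac12$. Compare the outcomes $Y_i\equiv1$, for which $\tau=0$, with $Y_i=\ind[s_i\ge1]$, for which $\tau=1$.

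Condition on the lists and on such an assignment. The $d-M_i$ missed influencers are sampled without replacement from at least $3n/4$ people, of whom at most $n/2$ are untreated. So $s_i=0$ has conditional probability at most $(2/3)^{d-M_i}$, whose mean is $(1-p/3)^d$. The two populations therefore produce identical data with probability at least $\frac12-n(1-p/3)^d$. On that event, the two squared errors average at least $\frac14$. For the remaining designs, compare $Y_i\equiv0$ with $Y_i=\ind[s_i\ge d]$ in the same way. \qed

\subsection{Completing the proofs}\label{app:finish}

The upper bounds in Proposition~\ref{prop:local} and Theorem~\ref{thm:main} are \eqref{eq:upper}, which applies because $K\ge r^{-2}$. The lower bound in Theorem~\ref{thm:main}, with or without the threshold restriction, is Appendix~\ref{app:sharp} with $\nu$ the point mass at $d$.

\emph{Fixed populations.} If $d\ge K\lambda$, run Appendix~\ref{app:sharp} with $L=d$. That prior, like those of Appendix~\ref{app:finite}, is supported on uniform populations with in-degrees at most $d$. Draw a population from such a prior, draw its $n$ subjects, and regard the result as a fixed population.

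Each out-degree is binomial with mean at most $d$. Chernoff's bound gives probability at most $2^{-\Delta}$ that it exceeds $\Delta\ge6d$. So the fixed population lies in $\cP(d,\Delta)$ except with probability $n2^{-\Delta}\le n^{-3}$. Its total effect differs from $\tau$ by at most $n^{-1/2}$ in $L^2$. Estimators may be truncated to $[-1,1]$. The minimax risk $R_{\rm fix}$ over fixed populations and the smallest Bayes risk $R_{\rm Bayes}$ therefore satisfy
\begin{equation}\label{eq:fixed}
\sqrt{R_{\rm fix}}\ge\sqrt{R_{\rm Bayes}}-3n^{-1/2}.
\end{equation}
Since $V\to\infty$, Theorem~\ref{thm:main} follows. \qed

\emph{The pure spillover effect.} For the upper bound, let a focal subject's claim on herself assign control. The proofs in Appendices~\ref{app:unbiased} and~\ref{app:var} are unchanged, with $Y_i^\sigma$ now evaluated at $t_i=0$.

For the lower bound, take $\nu$ to be the point mass at $d$ in Appendix~\ref{app:sharp}. Use the polynomial $\Phi=(\Phi_0+\Phi_1)/2$ for both values of own treatment. The bounds on $f^\circ$, $f$ and $v$ persist, and the target has derivative $\frac12\{\Phi(1,0)-\Phi(0,1)\}$. The two new terms are $\Phi_0(1,0)$ and $\Phi_1(0,1)$. By \eqref{eq:tail} and the definition of $Q_\infty$, each is at most $(z_\pm-p)^d+o(V_\pm)=o(\bar V)$ in absolute value. The derivative is thus $(1+o(1))\bar V/2$, and Lemma~\ref{lem} gives the bound $(1/4-o(1))V/n$. \qed

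\end{document}
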